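\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\diamond$}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tD}{\widetilde\Delta}

\title{The range of the trace for Fuchsian groups,\\ without index theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
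\maketitle

\begin{abstract}
We compute the range of the canonical trace on $K_0$ of the twisted group
$C^*$-algebra of a cocompact Fuchsian group by taking the determinant of the
defining relation. This gives a short proof of a theorem of Marcolli and Mathai
which uses no assembly map, no orbifold $K$-theory and no index theorem. It also
shows that their formula needs a shift by half the Euler characteristic. The
shift matters only for certain signatures with cone points of even order.
\end{abstract}

\section*{Introduction}

In this paper, we give an elementary proof of the range of the trace theorem of
Marcolli and Mathai \cite[\S2.4, Theorem 2.15]{MM}, the result on which their
noncommutative Bloch theory for hyperbolic orbifolds rests.

Consider a cocompact Fuchsian group $\Gamma$ of signature
$(g,\nu_1,\dots,\nu_n)$ and a multiplier $\sigma$ with trivial Dixmier--Douady
invariant. Let $\theta$ be the flux of $\sigma$, that is, its value on the
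fundamental class (see section 1.2), and put
\[
N=\operatorname{lcm}(1,\nu_1,\dots,\nu_n),\qquad
\chi=2-2g-\sum_{j=1}^n\Big(1-\frac1{\nu_j}\Big)<0 .
\]
Thus $\Z+\sum_j\Z(1/\nu_j)=\frac1N\Z$. We prove, for all such $\Gamma$ and
$\sigma$, that
\[
[\tr]\big(K_0(C^*_r(\Gamma,\sigma))\big)
=\Z\Big(\theta+\frac\chi2\Big)+\frac1N\Z .
\]
The formula in \cite{MM} has $\theta$ in place of $\theta+\chi/2$. The two agree
whenever the integer $N\chi$ is even, for instance when all the $\nu_j$ are odd.
When $N\chi$ is odd, the published formula is in general false: for the
$(2,3,7)$ triangle group and $\sigma=1$ it gives $\frac1{42}\Z$, whereas the
range is $\frac1{84}\Z$. So we obtain the published statement in every case in
which it is true, and the correct statement in the others.

The torsion-free case is due to Carey, Hannabuss, Mathai and McCann \cite{CHMM}.
Their proof, that of \cite{MM}, and the later treatments \cite{MM2,Ma} share two
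steps. One first shows that a twisted assembly map is onto, using the work of
Kasparov or of Lafforgue. One then evaluates the trace by a twisted $L^2$ index
theorem. To handle cone points, \cite{MM} also uses Farsi's computation of
orbifold $K$-theory and Kawasaki's index theorem.

Our argument uses none of these. The algebra is generated by unitaries with
\[
\prod_i[a_i,b_i]\,c_1\cdots c_n=e^{2\pi i\theta},\qquad c_j^{\nu_j}=1 .
\]
The de la Harpe--Skandalis determinant is defined modulo the range of the trace,
and applying it to this relation shows at once that $\theta+\chi/2$ lies in the
range. If $g\ge1$, then $\Gamma=\Lambda\rtimes\Z$ with $\Lambda$ a free product
of cyclic groups, and the same determinant, taken over $\Lambda$, shows that
nothing else occurs. If $g=0$, we pass to two covers of positive genus whose
degrees are coprime. The deepest fact about operator algebras that we quote is
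Bott periodicity.

The tools are classical. The use of determinants to find trace ranges of crossed
products by $\Z$ is due to Pimsner \cite{Pi} and Exel \cite{Ex}, and this is the
closest earlier work. Lemma~\ref{slide} is the half of their theorem that we
need, and the invertible element in its proof is the usual one from the Toeplitz
extension of \cite{PV}. Proposition~\ref{free} is due to Cuntz \cite{Cu1,Cu2} and
Lance \cite{La}, and we follow Cuntz's method (see also \cite{JV}). We prove both
statements, so that the whole argument is in view. Determinants of surface
relations appear in \cite{CD,DG}, and Schick \cite{Sch} treats certain untwisted
amalgams by other elementary means. What we add is the application of these tools
to twisted Fuchsian groups, the reduction to positive genus, and the corrected
formula.

Section 1 collects the preliminaries. In section 2 we prove the theorem and
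compare it with \cite{MM}. In section 3 we deduce the consequences for the
Kadison constant and for spectral gaps.

\section{Preliminaries}

\subsection{Fuchsian groups and their finite covers}

We refer to \cite{Sc} for background. With $[x,y]=xyx^{-1}y^{-1}$, we have
\begin{equation}\label{pres}
\Gamma=\Big\langle A_i,B_i,C_j\ \Big|\ \prod_{i=1}^g[A_i,B_i]\,C_1\cdots C_n=1,
\ \ C_j^{\nu_j}=1\Big\rangle .
\end{equation}
The quotient $\Sigma=\Gamma\backslash\mathbf H$ of the hyperbolic plane is a
closed oriented surface of genus $g$ with $n$ cone points. Since stabilizers are
finite, the natural map $B\Gamma\to\Sigma$ is an isomorphism on real homology. Let
$[\Gamma]\in H_2(\Gamma,\R)$ correspond to $[\Sigma]$. A subgroup $\Gamma'$ of
finite index $d$ gives a branched cover $\Sigma'\to\Sigma$ of degree $d$. Marking
its invariants with primes, we have
\begin{equation}\label{cover}
[\Gamma']\mapsto d\,[\Gamma],\qquad \chi'=d\chi,\qquad N'\mid N .
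\end{equation}
In particular $[\Gamma]$ is the fundamental class used in \cite{MM}.

\begin{lemma}\label{semi}
Suppose that $g\ge1$. Then $\Gamma=\Lambda\rtimes\langle A_1\rangle$, where
$\Lambda$ is the free product of $\langle B_1\rangle$ and the cyclic groups
$\langle A_1^kYA_1^{-k}\rangle$. Here $k\in\Z$, and $Y$ runs over the generators
other than $A_1$ and $B_1$.
\end{lemma}

\begin{proof}
The long relation reads $A_1B_1A_1^{-1}=W^{-1}B_1$, where
$W=\prod_{i\ge2}[A_i,B_i]\,C_1\cdots C_n$ is a word in the $Y$'s. Form the group
$\Lambda$ with generators $B_1$ and $Y_k$ and relations $(C_j)_k^{\nu_j}=1$. Write
$W_k$ for the word $W$ in the letters $Y_k$. Then $Y_k\mapsto Y_{k+1}$,
$B_1\mapsto W_0^{-1}B_1$ is an automorphism of $\Lambda$, with inverse
$Y_k\mapsto Y_{k-1}$, $B_1\mapsto W_{-1}B_1$. Eliminating the $Y_k$ with $k\neq0$
from the presentation of the resulting group $\Lambda\rtimes\Z$ leaves
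\eqref{pres}.
\end{proof}

\begin{lemma}\label{genus}
For every sufficiently large prime $\ell$, the group $\Gamma$ has a subgroup of
positive genus whose index is a power of $\ell$.
\end{lemma}

\begin{proof}
Choose a torsion-free normal subgroup $S$ of finite index, and put $G=\Gamma/S$.
Each $C_j^k$ with $0<k<\nu_j$ is a nontrivial conformal automorphism of the closed
surface $S\backslash\mathbf H$, which has genus at least $2$. Its Lefschetz number
counts its fixed points and so is nonnegative. Hence it acts nontrivially on
$H_1(S,\Z)$, and also on $V=H_1(S,\Z/\ell)$ when $\ell$ is large.

If $\ell\nmid\#G$, the extension $V\to\Gamma/[S,S]S^\ell\to G$ splits, since
$H^2(G,V)=0$. Thus $\Gamma$ maps onto $V\rtimes G$ and acts transitively on $V$ by
affine maps. Let $\Gamma'$ be the stabilizer of $0$, of index $d=\#V$. Each $C_j^k$
as above has nontrivial linear part, so it fixes at most $d/\ell$ points. The cone
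points of $\Sigma'$ correspond to the non-free orbits of the groups
$\langle C_j\rangle$ on $V$. Therefore $n'\le(d/\ell)\sum_j\nu_j$, and for large
$\ell$,
\[
2-2g'\le\chi'+n'\le d\Big(\chi+\frac1\ell\sum_j\nu_j\Big)<0 .\qedhere
\]
\end{proof}

\subsection{Twisted group $C^*$-algebras}

The algebra $\A=C^*_r(\Gamma,\sigma)$ is generated by the unitaries
$u_\gamma\delta_{\gamma'}=\sigma(\gamma,\gamma')\delta_{\gamma\gamma'}$ on
$\ell^2(\Gamma)$. Its canonical trace $\tr(x)=\langle x\delta_1,\delta_1\rangle$
is faithful. Traces are extended to matrices by summing over the diagonal.

The hypothesis $\delta(\sigma)=0$ on the Dixmier--Douady invariant means that
$\sigma=e^{2\pi i\zeta}$ for a normalized real $2$-cocycle $\zeta$. The flux is
\[
\theta=\langle[\zeta],[\Gamma]\rangle .
\]
This is the normalization $\theta=\frac1{2\pi}\int_\Sigma\omega$, with $\omega$ the
magnetic $2$-form, that is used in the proof in \cite{MM}. Sign conventions will
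not matter: since $\chi\in\frac1N\Z$, the group $\Z(\theta+\chi/2)+\frac1N\Z$ is
unchanged by $\theta\mapsto-\theta$.

\begin{lemma}\label{relation}
There are unitary scalar multiples $a_i,b_i,c_j$ of $u_{A_i},u_{B_i},u_{C_j}$ such
that
\begin{equation}\label{rel}
\prod_{i=1}^g[a_i,b_i]\,c_1\cdots c_n=e^{2\pi i\theta},\qquad c_j^{\nu_j}=1 .
\end{equation}
\end{lemma}

\begin{proof}
The map $(s,\gamma)\mapsto e^{2\pi is}u_\gamma$ is a homomorphism on the central
extension $\R\times_\zeta\Gamma$. Lift the generators to this extension. As $\R$ is
divisible, we may give the lift of $C_j$ order $\nu_j$. The long relator then
evaluates to some $t\in\R$, and it suffices to show that $t=\theta$.

Let $X\to B\Gamma$ be the $2$-complex of the presentation \eqref{pres}, with
$2$-cells $e_0$ for the long relator and $e_j$ for $C_j^{\nu_j}$. The class of a
central extension is represented on $X$ by the cochain which assigns to each
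$2$-cell the value of its relator on the lifts. So $[\zeta]$ takes the value $t$ on
the real cycle $z=e_0-\sum_je_j/\nu_j$. The composite $X\to\Sigma$ can be realized
by mapping $e_0$ onto the standard fundamental polygon and all other cells into the
image of its sides. It sends $z$ to $[\Sigma]$, so $z$ represents $[\Gamma]$.
\end{proof}

Since $Nz$ is an integral cycle, another choice of $\zeta$ changes $\theta$ only by
an element of $\frac1N\Z$.

\subsection{The determinant}

Let $\D$ be a unital Banach algebra with a continuous trace. Write
\[
T(\D)=[\tr](K_0(\D)),\qquad \GL(\D)=\bigcup_r\GL_r(\D).
\]
For a piecewise smooth path $\xi$ in $\GL(\D)$, de la Harpe and Skandalis \cite{HS}
define
\[
\tD(\xi)=\frac1{2\pi i}\int\tr(\dot\xi_t\,\xi_t^{-1})\,dt .
\]
This number is additive under concatenation and under pointwise products. It is
invariant under homotopies with fixed endpoints and under trace-preserving
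automorphisms. By Bott periodicity, $\pi_1(\GL(\D))$ is generated by the loops
$e^{2\pi itp}$ with $p$ idempotent. So the values of $\tD$ on loops are exactly
$T(\D)$. Choosing paths from $1$, one obtains a homomorphism on the identity
component,
\[
\Delta:\GL^0(\D)\to\C/T(\D),\qquad \Delta(e^{2\pi ih})=\tr(h).
\]

For $x,y\in\GL_r(\D)$, conjugate $y\oplus1$ by a path from $1$ to $x\oplus x^{-1}$.
This shows that
\begin{equation}\label{conj}
y\text{ and }xyx^{-1}\text{ are joined by a path with }\tD=0 .
\end{equation}
In particular $[x,y]\in\GL^0(\D)$ and $\Delta([x,y])=0$.

\subsection{Free products of cyclic groups}

We use two standard facts. First, two $*$-homomorphisms $\B\to\D$ which agree modulo
a closed ideal $\mathcal I$ induce a difference map
$K_*(\B)\to K_*(\mathcal I)$. This map is natural, homotopy invariant, and unchanged
when a common direct summand is removed. (It comes from split exactness; see
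\cite{Bl}.) Second, by Fell's absorption principle, the tensor product of the
regular representation $\lambda$ with any unitary representation is a multiple of
$\lambda$.

\begin{prop}[Cuntz, Lance]\label{free}
Let $\Lambda$ be a free product of countably many cyclic groups
$Z_j=\langle y_j\rangle$, and let $\B=C^*_r(\Lambda)$. Then $T(\B)$ is generated by
$1$ and the numbers $1/\#Z_j$ with $Z_j$ finite. The group $K_1(\B)$ is free abelian
on the classes $[y_j]$ with $Z_j$ infinite.
\end{prop}

\begin{proof}
We first show that the images of the groups $K_*(C^*(Z_j))$ generate $K_*(\B)$. By
continuity of $K$-theory we may assume that there are $m<\infty$ factors.

Let $\F=C^*(\Lambda)$ be the full algebra. Let $r_j:\F\to C^*(Z_j)\subset\F$ send
all factors but $Z_j$ to $1$, and let $r_0$ send all factors to $1$. The
homomorphisms
\[
\mathrm{id}\oplus r_0\oplus\dots\oplus r_0,\qquad r_1\oplus\dots\oplus r_m
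\]
from $\F$ to $M_m(\F)$ are conjugate on each $Z_j$ by a permutation matrix. Joining
these matrices to $1$ in $\mathbf U(m)$ gives a homotopy between them. Hence
$x=\sum_{j\ge1}r_{j*}x-(m-1)r_{0*}x$ for all $x\in K_*(\F)$. It remains to see that
the quotient map $q:\F\to\B$ is onto in $K$-theory.

Let $\Omega=(\Lambda\times\{1,\dots,m\})\sqcup\{o\}$. On $\ell^2(\Omega)$ put
$\pi_0=\lambda^{\oplus m}\oplus1$ and $\pi'=\lambda^{\oplus m}\oplus0$. In the
unitary group of the plane spanned by $o$ and $(1,j)$, choose a path $U_j(t)$ from
the identity to the transposition. Define a representation $\pi_t$ by
\[
\pi_t(y)=U_j(t)\,\pi_0(y)\,U_j(t)^*\qquad(y\in Z_j).
\]
Each $\pi_t(\gamma)-\pi'(\gamma)$ has finite rank and is norm continuous in $t$.
The representation $\pi_1$ permutes $\Omega$, and $Z_j$ fixes $(1,j)$. A reduced
word $w$ whose rightmost letter lies in $Z_j$ sends $o$ to $(w,j)$, and sends
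$(1,k)$ to $(w,k)$ for $k\ne j$. So under $\pi_1$ we have
$\Omega\cong\Lambda\sqcup\bigsqcup_j\Lambda/Z_j$. As the $Z_j$ are amenable, $\pi_1$
is weakly contained in $\lambda$.

Let $\iota:\Lambda\to\F$ be the inclusion. By Fell's principle, $\pi_1\otimes\iota$
and $\pi'\otimes\iota$ extend to $\B$. They agree modulo $\mathcal K\otimes\F$,
where $\mathcal K$ denotes the compact operators, so they define
$s:K_*(\B)\to K_*(\F)$. The composite $q_*s$ is given by the pair
$(\pi_1\otimes\lambda,\pi'\otimes\lambda)$. By Fell's principle again, every
$\pi_t\otimes\lambda$ extends to $\B$, so we may replace $\pi_1$ by $\pi_0$.
Removing the common summand leaves the pair $(\mathrm{id},0)$. Thus $q_*s=1$.

This proves everything except the independence of the $[y_j]$. Suppose that a
product $\gamma=\prod y_j^{k_j}$ over infinite factors lies in $\GL^0(\B)$. For
$t\in\R$, multiplying one $y_j$ by $e^{2\pi it}$ and fixing the other generators
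defines a trace-preserving automorphism of $\B$. Hence
$\Delta(\gamma)=k_jt+\Delta(\gamma)$. So $k_jt\in T(\B)\subset\mathbb Q$ for all
$t$, and $k_j=0$.
\end{proof}

\section{Range of the trace on $K_0$}

\begin{thm}\label{main}
For every cocompact Fuchsian group $\Gamma$ of signature $(g,\nu_1,\dots,\nu_n)$,
and every multiplier $\sigma$ with $\delta(\sigma)=0$ and flux $\theta$,
\[
[\tr]\big(K_0(C^*_r(\Gamma,\sigma))\big)
=\Z\Big(\theta+\frac\chi2\Big)+\Z+\sum_{j=1}^n\Z\,\frac1{\nu_j}.
\]
\end{thm}

The left side is $T(\A)$. We denote the right side by $R$.

\subsection{The inclusion $R\subset T(\A)$}

Since $\tr(c_j^k)=0$ for $0<k<\nu_j$, the spectral projection $e_{j,k}$ of $c_j$ for
the eigenvalue $e^{2\pi ik/\nu_j}$ has trace $1/\nu_j$. Thus
$\frac1N\Z\subset T(\A)$. Moreover
$c_j=\exp\big(2\pi i\sum_{k=0}^{\nu_j-1}\frac k{\nu_j}e_{j,k}\big)$, so
\begin{equation}\label{cone}
\Delta(c_1\cdots c_n)=\sum_j\frac{\nu_j-1}{2\nu_j}=1-g-\frac\chi2 .
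\end{equation}
Apply $\Delta$ to \eqref{rel}. The commutators contribute nothing and the right side
contributes $\theta$. Hence $\theta+\chi/2\in T(\A)$.\hfill$\diamond$

\subsection{The inclusion $T(\A)\subset R$: the case of positive genus}

Let $g\ge1$ and let $\Lambda$ be as in Lemma~\ref{semi}. Let $\B\subset\A$ be the
closed span of the $u_\gamma$ with $\gamma\in\Lambda$. Put $a=a_1$ and $b=b_1$, and
let $\alpha$ be the automorphism $x\mapsto axa^{-1}$ of $\B$, applied entrywise to
matrices.

\begin{lemma}\label{slide}
For every projection $p\in M_r(\A)$ there are $v\in\GL(\B)$ and a path in $\GL(\B)$
from $v$ to $\alpha(v)$ with $\tD=\tr(p)$.
\end{lemma}

\begin{proof}
We write $p$ as a $\Z\times\Z$ matrix over $M_r(\B)$, cut it off at a point of $\Z$,
and slide the cut by one step.

The circle acts on $\A$, fixing $\B$ and multiplying $a$ by scalars. Approximating
$p$ by a self-adjoint matrix over the twisted group ring and taking a Riesz
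projection, we may assume that $p$ is smooth for this action. Then $p=\sum_kp_k$
with $p_k\in M_r(\B)a^k$ and $\sum_k(1+|k|)\|p_k\|<\infty$.

Consider the Banach algebra of $\Z\times\Z$ matrices $x$ over $M_r(\B)$ for which the
row sums and column sums of the numbers $\|x_{kl}\|$ are bounded. It contains the
ideal $\J$ of matrices with finite norm $\sum_{k,l}\|x_{kl}\|$. The functional
$\Tr(x)=\sum_k\tr(x_{kk})$ on $\J$ satisfies $\Tr(xy)=\Tr(yx)$ as soon as one factor
lies in $\J$. It is preserved by the automorphism
$\beta(x)_{kl}=\alpha(x_{k-1,l-1})$. The matrix
\[
P_{kl}=a^k\,p_{l-k}\,a^{-l}
\]
satisfies $P^2=P$ and $\beta(P)=P$.

For $0\le t\le1$, let $f_t$ be the diagonal matrix whose entry is $1$ for $k<0$, $t$
for $k=0$, and $0$ for $k>0$. Then $\beta(f_0)=f_1$ and $f_t^2-f_t\in\J$. Also
$f_tP-Pf_t$ lies in $\J$, with norm $\sum_k|k|\,\|p_k\|$. So $h_t=Pf_tP$ satisfies
$h_t^2-h_t\in\J$. Since $(e^{2\pi iz}-1)/(z^2-z)$ is entire, $\xi_t=e^{2\pi ih_t}$
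is a smooth path of invertible elements of $1+\J$. It has $\xi_1=\beta(\xi_0)$, and
Duhamel's formula gives
\[
\tD(\xi)=\int_0^1\Tr(\dot h_t)\,dt=\Tr\big((f_1-f_0)P\big)=\tr(p_0)=\tr(p).
\]

It remains to pass to finite matrices, which are dense in $\J$. Choose $v$ with $v-1$
finitely supported, so close to $\xi_0$ that the segment $\eta$ from $v$ to $\xi_0$
consists of invertible elements. Follow $\eta$, then $\xi$, then $\beta(\eta)$
backwards. This path runs from $v$ to $\beta(v)$ and has $\tD=\tr(p)$. Replace its
entries outside a large square by those of the identity matrix. The new path is
uniformly close to the old one and has the same endpoints, so it has the same $\tD$,
and it lies in $\GL(\B)$. Finally, $\beta(v)$ is conjugate to $\alpha(v)$ by a
permutation matrix, and \eqref{conj} applies.
\end{proof}

\begin{prop}\label{positive}
If $g\ge1$, then $T(\A)\subset R$.
\end{prop}

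\begin{proof}
Let $y$ run over the unitaries of Lemma~\ref{relation} other than $a$ and $b$. The
elements $b$ and $a^kya^{-k}$ satisfy the defining relations of the free product
$\Lambda$. They give a homomorphism sending each $\gamma\in\Lambda$ to a scalar
multiple of $u_\gamma$, and so identify $\B$ with the untwisted algebra
$C^*_r(\Lambda)$, preserving the trace. By Proposition~\ref{free}, $T(\B)=\frac1N\Z$,
and $K_1(\B)$ has a basis consisting of $[b]$ and the $[a^kya^{-k}]$ with $y$ of
infinite order. By \eqref{rel},
\begin{equation}\label{ab}
\alpha(b)b^{-1}=e^{2\pi i\theta}\Big(\prod_{i\ge2}[a_i,b_i]\,c_1\cdots c_n\Big)^{-1}
\in\GL^0(\B).
\end{equation}
Thus $\alpha_*$ fixes $[b]$ and shifts the other basis elements. Its only fixed
classes are the multiples of $[b]$.

Given a projection $p$, take $v$ as in Lemma~\ref{slide}. Its class is fixed by
$\alpha_*$, so there is a path $\eta$ from some $b^m$ to $v$. Attaching $\eta$ and
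the reverse of $\alpha(\eta)$ to the path of the lemma, we get a path from $b^m$ to
$\alpha(b)^m$ with $\tD=\tr(p)$. Now use the determinant of $\B$, which vanishes on
commutators and for which \eqref{cone} also holds. By \eqref{ab}, we have in
$\C/\frac1N\Z$
\[
\tr(p)=\Delta\big(\alpha(b)^mb^{-m}\big)=m\,\Delta\big(\alpha(b)b^{-1}\big)
=m\Big(\theta+\frac\chi2\Big).\qedhere
\]
\end{proof}

\subsection{The inclusion $T(\A)\subset R$: the case of genus zero}

Let $\Gamma'\subset\Gamma$ have positive genus and finite index $d$, with coset
representatives $s_1,\dots,s_d$, and put $\A'=C^*_r(\Gamma',\sigma)$. The
decomposition $\ell^2(\Gamma)=\bigoplus_ku_{s_k}\ell^2(\Gamma')$ embeds $\A$ in
$M_d(\A')$. The $k$-th diagonal entry of $x\in\A$ has trace
$\tr(u_{s_k}^*xu_{s_k})=\tr(x)$, so the embedding multiplies traces by $d$. By
Proposition~\ref{positive} and \eqref{cover},
\[
d\cdot T(\A)\subset T(\A')\subset
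\Z\,d\Big(\theta+\frac\chi2\Big)+\frac1{N'}\Z\subset R .
\]
By Lemma~\ref{genus}, this holds for two coprime values of $d$. Hence
$T(\A)\subset R$, and Theorem~\ref{main} is proved.\hfill$\diamond$

\subsection{Comparison with the formula of Marcolli and Mathai}

\begin{cor}
The range of the trace equals $\Z\theta+\Z+\sum_j\Z(1/\nu_j)$ if and only if $N\chi$
is even, or $N\theta$ is a rational number whose reduced denominator is divisible by
$4$.
\end{cor}

\begin{proof}
If $N\chi$ is even, then $\chi/2\in\frac1N\Z$. Otherwise, multiplying by $N$, we must
compare $\Z x+\Z$ with $\Z(x+\frac12)+\Z$, where $x=N\theta$. These groups are equal
exactly when both contain $\frac12$. That happens exactly when $x$ and $x+\frac12$
are both rational with even reduced denominator.
\end{proof}

\begin{example}
Take the signature $(0,2,3,7)$ and $\sigma=1$. Then $N=42$ and $\chi=-1/42$, so the
range is $\frac1{84}\Z$. That it exceeds $\frac1{42}\Z$ can be checked directly: the
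determinant of the relation $c_1c_2c_3=1$ shows that it contains
\[
\frac14+\frac13+\frac37=\frac{85}{84}.
\]
In particular this group violates the original trace conjecture of Baum and Connes,
which was first disproved by Roy \cite{Ro}. It is consistent with L\"uck's modified
conjecture \cite{Lu}.
\end{example}

\begin{rems}
(1) The proof in \cite{MM} uses the spinor bundles of $\Sigma$, which do not exist as
orbifold bundles at a cone point of even order. If one uses the Dolbeault operator
instead, the Todd form contributes the missing term $\chi/2$. As a check, the weight
$s$ Bergman space of $\mathbf H$ has flux $\theta=s|\chi|/2$, and its classical von
Neumann dimension is $(s-1)\operatorname{area}(\Sigma)/4\pi=\theta+\chi/2$.

(2) Theorem~\ref{main} also holds for the full algebra $C^*(\Gamma,\sigma)$ and for
$\ell^1(\Gamma,\sigma)$. Indeed, section 2.1 applies to them without change, and both
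map to $\A$ preserving the trace.
\end{rems}

\section{Applications to the Kadison constant and to spectral gaps}

The Kadison constant $C_\sigma(\Gamma)$ is the infimum of the traces of the nonzero
projections in matrix algebras over $\A$.

\begin{prop}
Suppose that $\theta$ is rational, and let $M$ be the least common multiple of $N$ and
the denominator of $\theta+\chi/2$. Then $C_\sigma(\Gamma)\ge1/M$, and the spectrum of
a self-adjoint element of $M_r(\A)$ has at most $rM$ connected components.
\end{prop}

\begin{proof}
Theorem~\ref{main} gives $T(\A)=\frac1M\Z$, and the trace is faithful. This proves the
first claim. A partition of the spectrum into $k$ nonempty closed sets gives $k$
nonzero projections whose traces add up to $r$, so $k\le rM$.
\end{proof}

The band structure theorem of \cite[\S3]{MM}, for elliptic operators invariant under
a projective action of $\Gamma$ with rational flux, uses the range of the trace only
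through the inequality $C_\sigma(\Gamma)>0$. It is therefore unaffected by the
correction.

\end{document}
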